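\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{coro}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\pf}{\noindent{\it Proof:\ \ }}
\newcommand{\qedd}{\hfill$\Box$\medskip}

\title{Spherical $3$-designs, invariants of the rotation group and the nine point problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that no nine points of the sphere $S^2$ form a spherical $3$-design, although the design
equations are exactly as many as the parameters. This settles the last case of a conjecture
of Bajnok for $S^2$, supported by the computations of Hardin and Sloane: a $3$-design of size $N$ on $S^2$ exists
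if and only if $N=6$, $N=8$ or $N\ge 10$.
We show that the equations have at most $352296$ ordered complex solutions up to rotation.
This number is smaller than $9!$, so every solution has a symmetry.
It follows that there is just one complex design with nine distinct points, up to orthogonal
transformations, and it is not real.
\end{abstract}

\section{Introduction}

A spherical $t$-design on $S^2$ is a finite set of points on which every polynomial of degree at most $t$
has the same average as on the whole sphere. The notion goes back to Delsarte, Goethals and Seidel \cite{DGS},
and one of the first questions about it is which sizes $N$ occur for a given $t$.
For $t=1$ every $N\ge 2$ occurs. For $t=2$ the answer is $N=4$ or $N\ge 6$, by a theorem of Mimura \cite{Mi}.

For $t=3$ we have $N\ge 6$ by \cite{DGS}, and the octahedron and the cube give $N=6$ and $N=8$.
Bajnok constructed $3$-designs of every size $N\ge 10$ and conjectured that the sizes $7$ and $9$ are impossible,
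see \cite{HS} and \cite[Conjecture 7.2]{Ba1}. The numerical searches of Hardin and Sloane \cite{HS},
published in 1996, agreed with the conjecture. Seven points were excluded by Boyvalenkov, Danev and Nikova \cite{BDN},
by means of bounds on the inner products in a design of odd size. These bounds were later refined and
they settle many cases in higher dimension \cite{BBKS}, but they do not reach nine points on $S^2$.
Bajnok lists this case in \cite{Ba2} as the smallest undecided one for $t=3$.

Some neighbouring problems have been solved recently. The $4$-designs of size $11$ on $S^2$ are excluded in \cite{SS}
and, by semidefinite programming, in \cite{GN}. Small $5$-designs on $S^3$ are studied in \cite{CY}
through Hilbert functions of finite sets.

\medskip

The nine point problem is a borderline one. Nine points of $S^2$ depend on $18-3=15$ parameters up to rotation,
and the harmonic polynomials of degrees $1$, $2$, $3$ impose $3+5+7=15$ conditions.
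Moreover the equations do have a complex solution (Prop.~\ref{order3}), and nine real nodes with
positive unequal weights can integrate all cubics (Rem.~\ref{weights}).
So a proof has to use both the reality of the points and the equality of the weights.

Our main result is that a real solution does not exist (Thm.~\ref{main}). This completes the list of the
sizes of $3$-designs on $S^2$ (Cor.~\ref{sizes}).

\medskip

Small designs are usually found by prescribing a symmetry group, which reduces the number of unknowns,
see \cite{HS} and \cite{Re}. Such a search says nothing about configurations without symmetry.
We will see that for nine points a symmetry is forced, because the solutions are too few.
A design with no rotational symmetry would give, by permuting its points, $9!=362880$ ordered solutions
which are inequivalent under rotations. On the other hand we prove (Thm.~\ref{count}) that,
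even over the complex numbers, the inequivalent ordered solutions are at most
$$\frac{2^9\cdot 216}{4\pi}\int_{-\infty}^{\infty}\frac{s^2(4+s^2)(9+s^2)(9+4s^2)}{(1+s^2)^6}\,ds=352296.$$

The integral comes from the Molien--Weyl formula, applied to the Koszul complex of a general
equivariant deformation of the design equations. The idea of reading a degree from the pole of the
Hilbert series of a ring of invariants is classical: it was used for binary forms by Hilbert \cite{Hi}, see also
Springer \cite{Sp}. Our formula is of the same kind as the residue formulas of Jeffrey and Kirwan \cite{JK}
for intersection numbers on quotients, but we will derive it directly.

A count of this type controls only isolated solutions. Hence, after fixing the notations in Section 2,
we prove in Section 3 that the complex solutions form finitely many orbits (Thm.~\ref{finite}).
The count is carried out in Section 4. In Section 5 we solve the equations in the presence of a rotational symmetry,
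and we find that the complex design with nine distinct points is unique (Thm.~\ref{unique}).
In Section 6 we return to the real sphere. No step needs a computer.

\section{Notations and generalities on complex designs}

Let $V=\C^3$ with the standard symmetric bilinear form $(\ ,\ )$, and let $G=SO(3,\C)$.
A vector $u$ is isotropic if $(u,u)=0$.
We denote by $H_k$ the space of harmonic homogeneous polynomials of degree $k$ on $V$.
It is stable under $O(3,\C)$ and it has dimension $2k+1$.
A finite family of points of $S^2$ is a $t$-design if and only if every $f\in H_k$, $1\le k\le t$,
has sum zero on it \cite{DGS}. This condition makes sense for complex points.

\begin{defn}\label{cdesign}
A complex design is an ordered family $v=(v_1,\ldots,v_9)\in V^9$ such that $(v_i,v_i)=1$ for all $i$ and
\begin{equation}\label{harm}
\sum_{i=1}^9 f(v_i)=0\qquad\hbox{for all }f\in H_k,\quad k=1,2,3.
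\end{equation}
Repeated points are allowed. We denote by $D\subset V^9$ the algebraic set of complex designs.
\end{defn}

We call linear coordinates $x,y,z$ on $V$ {\it adapted} if the quadratic form is $xy+z^2$.
For instance, from the standard coordinates $X,Y,Z$ we get $x=X+\sqrt{-1}\,Y$, $y=X-\sqrt{-1}\,Y$, $z=Z$.
Any two systems of adapted coordinates differ by an element of $O(3,\C)$.
Vectors will always be written in adapted coordinates.
The Laplacian is $4\partial_x\partial_y+\partial_z^2$, and we have the bases
\begin{equation}\label{bases}
\begin{array}{ll}
H_1:& x,\ z,\ y,\\
H_2:& x^2,\ xz,\ 2z^2-xy,\ yz,\ y^2,\\
H_3:& x^3,\ x^2z,\ x(4z^2-xy),\ z(2z^2-3xy),\ y(4z^2-xy),\ y^2z,\ y^3.
\end{array}
\end{equation}
Let $v_i=(x_i,y_i,z_i)$ satisfy $x_iy_i=1-z_i^2$. Then (\ref{harm}) is equivalent to the fifteen equations
\begin{gather}
\sum x_i=\sum x_i^2=\sum x_i^3=\sum x_iz_i=\sum x_i^2z_i=\sum x_iz_i^2=0,\label{eqx}\\
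\sum y_i=\sum y_i^2=\sum y_i^3=\sum y_iz_i=\sum y_i^2z_i=\sum y_iz_i^2=0,\label{eqy}\\
\sum z_i=0,\qquad \sum z_i^2=3,\qquad \sum z_i^3=0.\label{eqz}
\end{gather}
Note that (\ref{eqx}) says that the vectors $(1)_i$, $(x_i)_i$, $(z_i)_i$ of $\C^9$ span a totally isotropic subspace
for the bilinear form $\sum x_if_ig_i$.

Let $U\subset V^9$ be the open set of the families which span $V$.

\begin{lemma}\label{orbits}
(i) $D\subset U$.

(ii) $G$ acts freely on $U$. If $v\in U$, the elements of $V^9$ with the same Gram matrix as $v$
form two closed $G$-orbits. Distinct $G$-orbits in $U$ are separated by $G$-invariant polynomials.
\end{lemma}

\pf For $a,b\in V$ the polynomial $u\mapsto (a,u)(b,u)-\frac13(a,b)(u,u)$ is harmonic. So a complex design satisfies
$\sum(a,v_i)(b,v_i)=3(a,b)$, and no nonzero $a$ is orthogonal to all the $v_i$. This proves (i).

A linear map which fixes a spanning family is the identity, so the action is free.
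A family spans $V$ if and only if its Gram matrix has rank $3$, and in this case the kernel of the Gram matrix
is the space of linear relations among its members. Hence the families with the same Gram matrix as $v$
form the $O(3,\C)$-orbit of $v$. This closed set consists of two $G$-orbits, on which a nonzero determinant
$\det(v_i,v_j,v_l)$ takes opposite values. \qedd

We will use the following standard form of Lagrange interpolation.

\begin{lemma}\label{lagrange}
Let $s_1,\ldots,s_d\in\C$ be distinct and let $\Pi(s)=\prod(s-s_j)$. Assume that
$\sum_j c_j\varphi(s_j)=0$ for every polynomial $\varphi$ of degree at most $n$.
If $d\le n+1$ then all the $c_j$ vanish. If $d\ge n+2$ then $c_j=f(s_j)/\Pi'(s_j)$ for a polynomial $f$
of degree at most $d-n-2$.
\end{lemma}

\pf By the Vandermonde determinant, the solutions $(c_j)$ form a space of dimension $\max\{0,d-n-1\}$.
If $\deg g\le d-1$, then $\sum_j g(s_j)/\Pi'(s_j)$ is the coefficient of $s^{d-1}$ in $g$.
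Taking $g=f\varphi$ we see that the vectors in the statement are solutions, and they form a space of the
same dimension. \qedd

\section{Isotropic configurations and the finiteness of complex designs}

In this section we show that $D$ is a finite union of $G$-orbits. A family of inequivalent complex designs
would have to escape to infinity, where the sphere degenerates to the isotropic cone.
So we begin with the solutions of (\ref{harm}) on this cone.

\begin{prop}\label{cone}
Let $u_1,\ldots,u_9$ be isotropic vectors, possibly zero, which satisfy (\ref{harm}).
Then the nonzero ones lie on at most two lines through the origin. If $p_iu$, $i\in I$, are the
nonzero ones on such a line $\C u$, then $|I|\ge 4$ and the $p_i$ are not all equal.
If $|I|=4$ then the $p_i$ are distinct.
\end{prop}

\pf Only one isotropic line lies in the plane $x=0$, and we choose adapted coordinates
such that this line contains no nonzero $u_i$. Then every nonzero $u_i$ has the form $p_i(1,-s^2,s)$ with $p_i\neq 0$.
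Let $s_1,\ldots,s_d$ be the distinct values of $s$ which occur, let $I_1,\ldots,I_d$ be the corresponding sets of indices, and put
$$P_k(j)=\sum_{i\in I_j}p_i^k.$$
By (\ref{bases}), evaluation at $(1,-s^2,s)$ maps $H_k$ onto the polynomials in $s$ of degree at most $2k$. Hence
\begin{equation}\label{moments}
\sum_{j=1}^dP_k(j)\varphi(s_j)=0\qquad\hbox{for }\deg\varphi\le 2k,\quad k=1,2,3.
\end{equation}

Assume first that $d\ge 8$. By Lemma \ref{lagrange} we have $P_k(j)=f_k(s_j)/\Pi'(s_j)$,
where $f_1$, $f_2$, $f_3$ have degrees at most $5$, $3$, $1$ respectively.
At least seven of the sets $I_j$ have one element, and for them $P_1(j)P_3(j)=P_2(j)^2\neq 0$.
The polynomial $f_1f_3-f_2^2$ has degree at most $6$, so it is zero. If some $I_j$ has two elements $i$, $l$, we get
$$0=P_1(j)P_3(j)-P_2(j)^2=p_ip_l(p_i-p_l)^2.$$
So $p_i$ is constant on each $I_j$. The polynomial $f_3$ is nonzero, has degree at most one and divides $f_2^2$,
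hence $\varphi=f_2/f_3$ is a polynomial. From $f_1=\varphi^2f_3$ we get $\deg\varphi\le 2$.
Moreover $\varphi(s_j)=P_2(j)/P_3(j)=1/p_i$ for $i\in I_j$. Therefore
$\sum_jP_1(j)\varphi(s_j)=\sum_j|I_j|\neq 0$, against (\ref{moments}).

So $d\le 7$, and Lemma \ref{lagrange} gives $P_3(j)=0$ for all $j$. Then every $I_j$ has at least two elements,
so that $d\le 4$ and also $P_2(j)=0$ for all $j$. Two nonzero numbers cannot have both the sum of the squares and the sum of
the cubes equal to zero. Hence every $I_j$ has at least three elements, $d\le 3$, and $P_1(j)=0$ for all $j$.
By Newton's identities the first three elementary symmetric functions of the $p_i$, $i\in I_j$, vanish.
Since the $p_i$ are nonzero, they are not all equal and $|I_j|\ge 4$, so $d\le 2$.
If $|I_j|=4$ they are the fourth roots of a nonzero number. \qedd

\begin{thm}\label{finite}
$D$ is a finite union of $G$-orbits.
\end{thm}

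\pf By Lemma \ref{orbits} it is enough to show that each function $(v_i,v_j)$ takes finitely many values on $D$.
Otherwise one of them is nonconstant on an irreducible curve in $D$, and it has a pole on the smooth projective model
of this curve. Expanding the coordinates at the pole, we get a solution $v_1,\ldots,v_9$ of the equations of
Def.~\ref{cdesign} over the algebraically closed field $K$ of complex Puiseux series, such that
$$\max_{i,j}|(v_i,v_j)|=R^2,\qquad R>1.$$
Here $|\ |$ is the nonarchimedean absolute value of $K$. An element of absolute value at most $1$ is called integral, and it has a
reduction in $\C$. The equations (\ref{eqx}), (\ref{eqy}), (\ref{eqz}) hold in every system of adapted coordinates over $K$.
We reach a contradiction in four steps.

\medskip
{\it Step 1: the leading terms.} Let $i,j$ attain the maximum. Choose $r\in K$ with $|r|=R$ and
$r^2+r^{-2}=2(v_i,v_j)$. By Witt's theorem there are adapted coordinates such that
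$v_i=(r,r^{-1},0)$ and $v_j=(r^{-1},r,0)$. For every $l$ the elements
$$2(v_i,v_l)=ry_l+r^{-1}x_l,\qquad 2(v_j,v_l)=rx_l+r^{-1}y_l$$
have absolute value at most $R^2$. Hence $|x_l|,|y_l|\le R$, and $z_l^2=1-x_ly_l$ gives $|z_l|\le R$.
Let $u_l\in V$ be the reduction of $v_l/r$. The $u_l$ are isotropic, they satisfy the homogeneous equations (\ref{harm}),
and $u_i=(1,0,0)$, $u_j=(0,1,0)$. By Prop.~\ref{cone} there are disjoint sets of indices $A$, $B$, each with four or five elements, such that
$$u_l=(p_l,0,0)\neq 0\ \hbox{ for }l\in A,\qquad u_l=(0,q_l,0)\neq 0\ \hbox{ for }l\in B.$$
There is at most one index $c$ outside $A\cup B$, and then $u_c=0$.

\medskip
{\it Step 2: the choice of the axis.} Pick $a,a'\in A$ with $p_a\neq p_{a'}$ and $b,b'\in B$ with $q_b\neq q_{b'}$.
The vectors $(v_a-v_{a'})/r$ and $(v_b-v_{b'})/r$ reduce to nonzero multiples of $(1,0,0)$ and $(0,1,0)$, so their Gram matrix
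has invertible reduction. Subtract from $e_3=(0,0,1)$ its orthogonal projection on their span, and normalize.
We get an integral vector $e$, orthogonal to both, which reduces to $e_3$ and satisfies $(e,e)=1$.
The reflection along $e+e_3$, followed by the reflection along $e_3$, is an integral rotation which sends $e$ to $e_3$
and reduces to the identity. We apply it to all the $v_l$. The $u_l$ do not change, and now
$$z_a=z_{a'},\qquad z_b=z_{b'}.$$

\medskip
{\it Step 3: the heights.} Choose $\rho\in K$ with $|\rho|=\max_l|z_l|$. From $\sum z_l^2=3$ we have $|\rho|\ge 1$,
and we take $\rho=1$ if $|\rho|=1$. Let $h_l\in\C$ be the reduction of $z_l/\rho$. The $h_l$ are not all zero.

Divide the equations (\ref{eqx}) by the corresponding monomials in $r$ and $\rho$, and reduce.
We find that the vectors $(1)_l$, $(p_l)_l$, $(h_l)_l$ of $\C^A$ span a totally isotropic subspace for the nondegenerate
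form $\sum_{l\in A}p_lf_lg_l$. Since $|A|\le 5$, this subspace has dimension at most $2$.
The first two vectors are independent, so on $A$ the number $h_l$ is an affine function of $p_l$. Since $h_a=h_{a'}$,
it is a constant $\lambda$. In the same way (\ref{eqy}) shows that $h_l$ is a constant $\mu$ on $B$.
From (\ref{eqz}) we get
$$\sum h_l=0,\qquad\sum h_l^2=\kappa,\qquad\sum h_l^3=0,$$
where $\kappa=3$ if $\rho=1$, and $\kappa=0$ if $|\rho|>1$.

The system $4\xi+5\xi'=4\xi^3+5\xi'^3=0$ has only the zero solution. Therefore $|A|=|B|=4$, the index $c$ exists, and
$\nu=h_c$ is different from $\lambda$ and from $\mu$. We have $\nu=-4(\lambda+\mu)$, and the cubic equation becomes
$$(\lambda+\mu)\left(\lambda\mu+5(\lambda+\mu)^2\right)=0.$$
If $\nu=0$ then $\mu=-\lambda\neq 0$ and $\kappa=8\lambda^2$. If $\nu\neq 0$ then $\lambda^2+\mu^2=11(\lambda+\mu)^2$ and
$\kappa=\frac{15}{4}\nu^2$. In both cases $\kappa\neq 0$. Hence $\rho=1$, all the $z_l$ are integral, and $\nu^2$ is $0$ or $\frac45$.
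In particular
$$|x_cy_c|=|1-z_c^2|=1.$$

\medskip
{\it Step 4: the ninth point.} Exchanging $x$ with $y$ and $A$ with $B$ if necessary, we may assume that $|x_c|\ge 1$.
We have $|x_c|<R$ because $u_c=0$. For $l\in B$ we have $|x_l|=|1-z_l^2|/|y_l|\le 1/R$.
Put $\zeta_l=z_l-z_a$. All the $\zeta_l$ are integral, $\zeta_a=\zeta_{a'}=0$, and $|\zeta_c|=1$ because $\nu\neq\lambda$.
By (\ref{eqx})
\begin{equation}\label{zeta}
\sum x_l\zeta_l=\sum x_l^2\zeta_l=\sum x_l\zeta_l^2=0.
\end{equation}
The first two of these equations give
$$\Big|\sum_{l\in A\setminus\{a,a'\}}(x_l/r)^k\zeta_l\Big|\le\frac{|x_c|}{R},\qquad k=1,2.$$
The two numbers $p_l$, $l\in A\setminus\{a,a'\}$, are nonzero, and they are distinct by Prop.~\ref{cone}.
So the $2\times 2$ matrix of this system has invertible reduction, and $|\zeta_l|\le|x_c|/R$ for all $l\in A$.
Now look at the last sum in (\ref{zeta}). The term with $l=c$ has absolute value $|x_c|$.
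The terms with $l\in A$ have absolute value at most $|x_c|^2/R<|x_c|$, and those with $l\in B$ at most $1/R<|x_c|$.
Hence the sum is not zero, which is a contradiction. \qedd

\section{The Koszul complex and the number of complex designs}

We now bound the number of orbits in $D$. We deform the equations (\ref{harm}), keeping their equivariance under $G$
and giving up their symmetry in the nine points.

For $f\in H_k$ let $\tilde f$ be the symmetric $k$-linear form such that $\tilde f(u,\ldots,u)=f(u)$.
Let ${\cal F}$ be the vector space of the triples $F=(F_1,F_2,F_3)$ of linear maps $F_k\colon H_k\to\C[V^9]$ of the form
$$F_k(f)(v)=\sum_{i_1,\ldots,i_k=1}^9c_{i_1\ldots i_k}\,\tilde f(v_{i_1},\ldots,v_{i_k}),\qquad c_{i_1\ldots i_k}\in\C.$$
These maps are $G$-equivariant. We write $F(v)=0$ when $F_k(f)(v)=0$ for all $k$ and all $f\in H_k$.
The equations (\ref{harm}) read $F^0(v)=0$ for the element $F^0\in{\cal F}$ given by $F^0_k(f)(v)=\sum f(v_i)$.

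Let $W=V^9\oplus\C$, where $G$ acts trivially on the last coordinate $w$. Consider the cones
$$Y=\{(v,w)\in W\ |\ (v_i,v_i)=w^2\hbox{ for all }i\},\qquad Z_F=\{(v,w)\in Y\ |\ F(v)=0\}.$$
So $Z_F$ is defined by $9+15=24$ equations in $28$ variables. Let ${\cal N}\subset W$ be the closed set of the points $(v,0)$ such that
all the $v_i$ lie on one isotropic line. The $G$-orbit of any point of ${\cal N}$ has the origin in its closure.
Hence every homogeneous invariant of positive degree vanishes on ${\cal N}$.

\begin{lemma}\label{expected}
For general $F\in{\cal F}$ we have $\dim(Z_F\setminus{\cal N})\le 4$.
\end{lemma}

\pf Let $(v,w)\in Y\setminus{\cal N}$ and let $L$ be the span of the $v_i$.
The number of independent linear conditions imposed on $F$ by $F(v)=0$ is
$$\gamma(L)=\sum_{k=1}^3\dim\left(H_k|_L\right),$$
where $H_k|_L$ is the space of the restrictions to $L$ of the elements of $H_k$.
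We divide $Y\setminus{\cal N}$ into three strata according to $\dim L$.
If $\gamma$ is constant on a stratum $Y'$, the pairs $((v,w),F)\in Y'\times{\cal F}$ such that $F(v)=0$ form a variety of
dimension $\dim Y'+\dim{\cal F}-\gamma$. So $\dim(Z_F\cap Y')\le\dim Y'-\gamma$ for general $F$.

For fixed $w$ each $v_i$ moves on a surface, so $\dim Y=19$. If $L=V$ then $\gamma=15$, and we get the bound $4$.

Let $\dim L=2$. In suitable adapted coordinates $L$ is $z=0$ or $y=0$. In both cases (\ref{bases}) shows that
$H_k|_L$ contains all the forms of degree $k$ on $L$, so $\gamma=2+3+4=9$.
For fixed $L$ and $w$ each $v_i$ moves on a curve. So this stratum has dimension at most $2+1+9=12$, and we get the bound $3$.

Let $\dim L=1$. Then $L$ is not isotropic, and $L$ and $w$ determine the $v_i$ up to sign.
So the whole stratum has dimension at most $3$. \qedd

Let $S=\C[W]$, with the usual grading. Consider the graded $G$-module
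$$E=\C^9\oplus H_1\oplus H_2\oplus H_3,$$
where $\C^9$ is trivial and has degree $2$, and $H_k$ has degree $k$.
The $24$ equations of $Z_F$ define a graded equivariant map $E\to S$. Let $I_F$ be the ideal which they generate, and let
$S\otimes\wedge^{\bullet}E$ be their Koszul complex. The series
$$\chi(\tau)=\sum_{j=0}^{24}(-1)^j\sum_{d\ge 0}\dim\left(S\otimes\wedge^jE\right)^G_d\,\tau^d$$
does not depend on $F$.

\begin{prop}\label{limit}
$\displaystyle\lim_{\tau\to 1^-}(1-\tau)\chi(\tau)=352296$.
\end{prop}

\pf Put $q=e^{\sqrt{-1}\,\theta}$. A rotation by the angle $\theta$ acts on $H_k$ with eigenvalues $q^m$, $-k\le m\le k$.
The dimension of the invariants in a finite dimensional $G$-module is the integral of its character over $[-\pi,\pi]$ with respect to
$\frac{1}{2\pi}(1-\cos\theta)d\theta$. So for $0<\tau<1$ we have the Molien--Weyl formula (see \cite{DK})
$$\chi(\tau)=\frac{1}{2\pi}\int_{-\pi}^{\pi}
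\frac{(1-\tau^2)^9\prod_{k=1}^3\prod_{m=-k}^k(1-\tau^kq^m)}{(1-\tau)^{10}\,|1-\tau q|^{18}}\,(1-\cos\theta)\,d\theta,$$
that is
$$(1-\tau)\chi(\tau)=\frac{(1+\tau)^9}{2\pi}\int_{-\pi}^{\pi}
\frac{\prod_{k=1}^3\left[(1-\tau^k)\prod_{m=1}^k|1-\tau^kq^m|^2\right]}{|1-\tau q|^{18}}\,(1-\cos\theta)\,d\theta.$$
Substitute $\tau=e^{-\delta}$ and $\theta=\delta s$. For fixed $s$ and $\delta\to 0$ we have
$$1-\tau^k\sim k\delta,\qquad |1-\tau^kq^m|^2\sim\delta^2(k^2+m^2s^2),\qquad 1-\cos\theta\sim\frac{\delta^2s^2}{2},$$
and in each case the right hand side is also an upper bound. The total exponent of $\delta$ is $3+12+2+1-18=0$.
Moreover, for $\delta\le 1$ and $|\theta|\le\pi$,
$$|1-\tau q|^2=(1-\tau)^2+4\tau\sin^2(\theta/2)\ge c_0\,\delta^2(1+s^2)$$
with an absolute constant $c_0>0$. So the integrand in the variable $s$ is bounded by a constant multiple of $s^2(1+s^2)^{-3}$.
By dominated convergence the limit is
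$$\frac{2^9}{4\pi}\int_{-\infty}^{\infty}
\frac{6\,s^2\,(1+s^2)\,(4+s^2)(4+4s^2)\,(9+s^2)(9+4s^2)(9+9s^2)}{(1+s^2)^9}\,ds,$$
which is equal to
$$\frac{2^9\cdot 216}{4\pi}\int_{-\infty}^{\infty}\frac{324s^2+261s^4+61s^6+4s^8}{(1+s^2)^6}\,ds.$$
The integral of $s^{2n}(1+s^2)^{-6}$ over $\R$ is $\Gamma(n+\frac12)\Gamma(\frac{11}{2}-n)/120$.
For $n=1,2,3,4$ this is $\frac{\pi}{256}$ times $7,3,3,7$ respectively. We get
$$108\,(324\cdot 7+261\cdot 3+61\cdot 3+4\cdot 7)=108\cdot 3262=352296.$$
\qedd

Let $Q=\{v\in U\ |\ (v_i,v_i)=1\hbox{ for all }i\}$. It is a complex manifold of dimension $18$.

\begin{prop}\label{general}
For general $F\in{\cal F}$, the set $\{v\in Q\ |\ F(v)=0\}$ contains at most $352296$ orbits of $G$.
\end{prop}

\pf By Lemma \ref{expected}, at every point of $Z_F\setminus{\cal N}$ the $24$ equations define a locus of codimension $24$
in the smooth variety $W$, so they form a regular sequence there. Hence for $j>0$ the $j$-th homology $M_j$ of the Koszul complex
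is supported on ${\cal N}$ (see \cite[Chapters 17 and 18]{E}).
Since $G$ is reductive, $S^G$ is a finitely generated algebra, $M_j^G$ is a finitely generated $S^G$-module,
and taking invariants is exact. Each generator of $S^G$ of positive degree vanishes on ${\cal N}$, so one of its powers annihilates $M_j$.
It follows that $M_j^G$ has finite dimension for $j>0$. Therefore the Hilbert series of $(S/I_F)^G$
differs from $\chi(\tau)$ by a polynomial.

Suppose that the set in the statement contains $n$ distinct orbits. By Lemma \ref{orbits} there are invariants
$\phi_1,\ldots,\phi_n\in\C[V^9]^G$ such that $\phi_i$ is $1$ on the $i$-th orbit and $0$ on the others.
For every large $d$ we can homogenize them to degree $d$ by means of $w$. Evaluation at the points $(v,1)\in Z_F$
shows that the resulting elements of $(S/I_F)^G_d$ are linearly independent.
So $\dim(S/I_F)^G_d\ge n$ for all large $d$, and $n\le\lim_{\tau\to1^-}(1-\tau)\chi(\tau)$. We conclude by Prop.~\ref{limit}. \qedd

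\begin{thm}\label{count}
$D$ consists of at most $352296$ orbits of $G$.
\end{thm}

\pf By Thm.~\ref{finite} and Lemma \ref{orbits}, $D$ is a disjoint union of finitely many orbits, say $n$, and they are closed
submanifolds of $Q$ of dimension $3$. Choose a point on each of them, and through the $i$-th point a small complex submanifold
$\Sigma_i\subset Q$ of dimension $15$, transversal to the orbit. Since invariants separate the $n$ points, we can take the $\Sigma_i$ so small
that no $G$-orbit meets two of them.

With the bases (\ref{bases}), every $F\in{\cal F}$ gives a holomorphic map $\Sigma_i\to\C^{15}$.
For $F=F^0$ the chosen point is an isolated zero of this map. An isolated zero of a holomorphic map between manifolds
of the same dimension has positive local degree \cite[Chapter 5, \S 2]{GH}. Hence every $F$ close enough to $F^0$ has a zero on each $\Sigma_i$.
These zeros lie in $n$ distinct orbits. We can take $F$ general and apply Prop.~\ref{general}. \qedd

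\begin{coro}\label{symmetry}
Let $v$ be a complex design with nine distinct points. Then there is $g\in G$, of order $2$, $3$, $5$ or $7$, which permutes them.
\end{coro}

\pf The symmetric group on nine letters acts on the set of the $G$-orbits in $D$. Since $352296<362880=9!$, every stabilizer is nontrivial,
and so it contains a permutation $\sigma$ of prime order $p\le 7$. Thus there is $g\in G$ such that $gv_i=v_{\sigma(i)}$ for all $i$.
We have $g^p=1$ because the $v_i$ span $V$, and $g\neq 1$ because they are distinct. \qedd

\begin{rem}
For three points and the harmonic polynomials of degree one, the computation of Prop.~\ref{limit} gives
$\frac{2^3}{4\pi}\int s^2(1+s^2)^{-2}ds=1$, which accounts for the equilateral triangle.
For nine points we use the value only as an upper bound.
\end{rem}

\section{Designs with a rotational symmetry}

In this section a complex design has nine distinct points, and we forget their order.
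Two designs are called congruent if an element of $O(3,\C)$ sends one to the other.

Let $g\in G$ have prime order $p$. In suitable adapted coordinates
$$g(x,y,z)=(\omega x,\omega^{-1}y,z),$$
where $\omega$ is a primitive $p$-th root of unity. On the sphere $xy+z^2=1$ the only fixed points of $g$ are the two poles $(0,0,\pm1)$.
The other orbits have $p$ points, all with the same height $z$.

\begin{lemma}\label{order57}
No complex design is preserved by an element of $G$ of order $5$ or $7$.
\end{lemma}

\pf For $p=5$ at least four points would be fixed. For $p=7$ the design would consist of the two poles and one orbit of seven points.
From $\sum z_i=0$ this orbit has height zero, and then $\sum z_i^2=2$, against (\ref{eqz}). \qedd

\begin{prop}\label{order3}
Let $\omega$ be a primitive cube root of unity and let $\eta$ be the real cube root of $1+\sqrt2$. The nine points
\begin{equation}\label{example}
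(\omega^j,\omega^{-j},0),\qquad
\frac{1}{\sqrt2}\left(-\eta\omega^j,-\eta^{-1}\omega^{-j},1\right),\qquad
\frac{1}{\sqrt2}\left(-\eta^{-1}\omega^j,-\eta\omega^{-j},-1\right),
\end{equation}
where $j=0,1,2$, form a complex design. Every complex design which is preserved by an element of $G$ of order $3$ is congruent to it.
\end{prop}

\pf The number of fixed points in an invariant set of nine points of the sphere is a multiple of $3$, so it is zero, and there are three orbits.
The equations (\ref{eqz}) say that the first three power sums of their heights are $0,1,0$, that is, the heights are $0$ and $\pm1/\sqrt2$.
After a transformation $(x,y,z)\mapsto(\alpha x,\alpha^{-1}y,z)$, the three orbits are those of
$$(1,1,0),\qquad\frac{1}{\sqrt2}\left(-\xi_+,-\xi_+^{-1},1\right),\qquad\frac{1}{\sqrt2}\left(-\xi_-,-\xi_-^{-1},-1\right).$$
All the equations in (\ref{eqx}) and (\ref{eqy}) hold orbit by orbit, except $\sum x_i^3=0$ and $\sum y_i^3=0$. These two become
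$$\xi_+^3+\xi_-^3=2\sqrt2,\qquad\xi_+^{-3}+\xi_-^{-3}=2\sqrt2.$$
They hold if and only if $\{\xi_+^3,\xi_-^3\}=\{\sqrt2+1,\sqrt2-1\}=\{\eta^3,\eta^{-3}\}$.
One of the two choices gives (\ref{example}), and the other gives its image under $z\mapsto-z$. \qedd

\begin{prop}\label{order2}
Every complex design which is preserved by an element of $G$ of order $2$ is congruent to (\ref{example}).
\end{prop}

\pf The design (\ref{example}) is preserved by the rotation $(x,y,z)\mapsto(y,x,-z)$.
So it is enough to show that there is at most one congruence class of designs as in the statement.

Such a design contains exactly one pole, and we may assume that it is $(0,0,1)$.
The other points are $(x_j,y_j,z_j)$ and $(-x_j,-y_j,z_j)$ for $j=1,\ldots,4$. Put $a_j=x_j^2$, $b_j=y_j^2$ and
$\pi_n=\sum_{j=1}^4z_j^n$. We have $a_jb_j=(1-z_j^2)^2$, and the design equations give
\begin{equation}\label{halfturn}
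\pi_1=-\tfrac12,\quad\pi_2=1,\quad\pi_3=-\tfrac12,\qquad\sum a_j=\sum a_jz_j=\sum b_j=\sum b_jz_j=0.
\end{equation}
By Newton's identities
$$\Pi(s)=\prod_{j=1}^4(s-z_j)=s^4+\tfrac12s^3-\tfrac38s^2-\tfrac1{16}s+\varepsilon$$
for some $\varepsilon\in\C$.

We determine $\varepsilon$. The polynomial $\Delta(s,s')=(\Pi(s)-\Pi(s'))/(s-s')$ has total degree $3$,
so each of its monomials has degree at most one in one of the two variables. By (\ref{halfturn}) we get
$\sum_{j,l}a_jb_l\,\Delta(z_j,z_l)=0$. For $j\neq l$ we have $\Delta(z_j,z_l)=0$. This is true also when $z_j=z_l$, since then $z_j$ is a multiple root.
Hence
\begin{equation}\label{bezout}
\sum_{j=1}^4(1-z_j^2)^2\,\Pi'(z_j)=0.
\end{equation}
The recurrence $\pi_n=-\frac12\pi_{n-1}+\frac38\pi_{n-2}+\frac1{16}\pi_{n-3}-\varepsilon\pi_{n-4}$, with $\pi_0=4$, gives
$$\pi_4=\tfrac{19}{32}-4\varepsilon,\quad\pi_5=-\tfrac{27}{64}+\tfrac52\varepsilon,\quad
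\pi_6=\tfrac{103}{256}-\tfrac{15}{4}\varepsilon,\quad\pi_7=-\tfrac{165}{512}+\tfrac{49}{16}\varepsilon.$$
So the numbers $m_n=\sum_j(1-z_j^2)^2z_j^n=\pi_n-2\pi_{n+2}+\pi_{n+4}$ are
$$m_0=\tfrac{83}{32}-4\varepsilon,\quad m_1=\tfrac{5}{64}+\tfrac52\varepsilon,\quad
m_2=\tfrac{55}{256}+\tfrac{17}{4}\varepsilon,\quad m_3=\tfrac{11}{512}-\tfrac{31}{16}\varepsilon,$$
and (\ref{bezout}) reads
$$0=4m_3+\tfrac32m_2-\tfrac34m_1-\tfrac1{16}m_0=\tfrac{3}{16}-3\varepsilon.$$
Therefore $\varepsilon=\frac1{16}$ and
$$16\,\Pi(s)=(2s+1)(8s^3-3s+1).$$
This determines the $z_j$. They are distinct, and different from $\pm1$.

By (\ref{halfturn}) and Lemma \ref{lagrange} we have $a_j=f_1(z_j)/\Pi'(z_j)$ and $b_j=f_2(z_j)/\Pi'(z_j)$, where $f_1$ and $f_2$ have degree at most one.
The product $f_1f_2$ takes the known nonzero values $(1-z_j^2)^2\Pi'(z_j)^2$ at four points, so it is determined.
Hence the pair $(f_1,f_2)$ is unique, up to exchanging its members and replacing it by $(\alpha^2f_1,\alpha^{-2}f_2)$.
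These operations are induced by the orthogonal maps $(x,y,z)\mapsto(y,x,z)$ and $(x,y,z)\mapsto(\alpha x,\alpha^{-1}y,z)$.
Finally $a_j\neq0$ and $z_j$ determine the $j$-th pair of points, because $y_j=(1-z_j^2)/x_j$. \qedd

\begin{thm}\label{unique}
Up to congruence, (\ref{example}) is the only complex design with nine distinct points.
\end{thm}

\pf Combine Cor.~\ref{symmetry} with Lemma \ref{order57}, Prop.~\ref{order3} and Prop.~\ref{order2}. \qedd

\section{Nine points on the real sphere}

\begin{thm}\label{main}
There is no spherical $3$-design of size nine on $S^2$, even if repeated points are allowed.
\end{thm}

\pf Let $v_1,\ldots,v_9\in S^2$ be such a design. Suppose that two of the points coincide, and rotate them to the pole $z=1$.
By (\ref{eqz}) the heights of the other seven points satisfy $\sum z_i^2=1$ and $\sum z_i^3=-2$.
This is impossible for real numbers in $[-1,1]$.

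So the nine points are distinct, and by Thm.~\ref{unique} they are congruent to (\ref{example}).
In particular all the inner products between the points (\ref{example}) are real. But the inner product of $(1,1,0)$ and
$\frac{1}{\sqrt2}(-\eta\omega,-\eta^{-1}\omega^{-1},1)$ is
$$-\frac{\eta\omega+\eta^{-1}\omega^{-1}}{2\sqrt2},$$
and its imaginary part is a nonzero multiple of $\eta-\eta^{-1}\neq0$. \qedd

\begin{coro}\label{sizes}
A spherical $3$-design of size $N$ on $S^2$ exists if and only if $N=6$, $N=8$ or $N\ge10$.
\end{coro}

\pf Designs of all these sizes exist by \cite[Theorem 7.1]{Ba1}. The sizes $N\le5$ are excluded in \cite{DGS},
the size $7$ in \cite{BDN}, and the size $9$ by Thm.~\ref{main}. \qedd

\begin{rem}\label{weights}
The equality of the weights cannot be dropped. Let $r=\sqrt3-1$ and $h^2=1-r^2$, so that $1+r^3=3h^2$.
Take an equilateral triangle on the equator, and two equilateral triangles at the heights $\pm h$, both rotated by $\pi/3$
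with respect to the first one. Give the weight $r^3/(9h^2)\approx0.094$ to the three points on the equator and the weight
$1/(18h^2)\approx0.120$ to the other six. The weights have sum one, and each polynomial in (\ref{bases}) has weighted sum zero.
\end{rem}

\noindent{\bf Question} Hardin and Sloane \cite{HS} also conjecture that $S^2$ carries no $5$-design of size $19$.
Here again the parameters and the conditions are equal in number, namely $35$. Does such a design, if it exists,
necessarily have a symmetry?

\end{document}
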